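\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Simp}{\operatorname{Simp}}
\newcommand{\Morse}{\operatorname{Morse}}
\newcommand{\Fuk}{\operatorname{Fuk}}
\newcommand{\inte}{\operatorname{int}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Plumbings and good covers]{The Fukaya category of a plumbing from a good cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Abouzaid's theorem that the Fukaya category of two cleanly intersecting exact Lagrangians is equivalent, over the integers, to a category of simplicial cochains and to a Morse category. After the intersection is thickened to codimension zero, the Floer and Morse complexes restrict to the members of a good cover, where their cohomology lies in a single degree. Both categories are therefore \v{C}ech complexes with coefficients in ordinary categories. No moduli space interpolating between the three theories is needed, and no sign has to be computed.
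\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{A}, Abouzaid showed that the $A_\infty$ category formed by two cleanly intersecting exact Lagrangians can be written in terms of cup products. For one Lagrangian and real coefficients, such a description goes back to Fukaya and Oh \cite{FO} and to Kontsevich and Soibelman \cite{KS}. Its integral form is the following.

\begin{thm}[Abouzaid] \label{thm:one}
The singular cochain algebra $C^*(Q;\bZ)$ of a closed exact Lagrangian brane $Q$ admits an $A_\infty$ equivalence to $CF^*(Q,Q)$.
\end{thm}

For the general statement, let $(W,\omega=d\theta)$ be an exact symplectic manifold in the sense of \cite{S}, for instance a plumbing, equipped with a complex volume form. A brane is a closed exact Lagrangian with a grading and a relative spin structure. Let $Q_1$ and $Q_2$ be branes which meet cleanly along $B$. We allow $B$ to have several components, of any dimensions, and the gradings to differ by a different integer on each. Section \ref{sec:three} recalls the three categories attached to these data. The purpose of this paper is to give a simpler proof of the main result of \cite{A}:

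\begin{thm}[Abouzaid] \label{thm:main}
Assume that every class in $\pi_2(W,Q_1\cup Q_2)$ has zero symplectic area. Then there are $A_\infty$ equivalences over $\bZ$, preserving the two objects,
\[ \Simp(Q_1,Q_2)\longrightarrow \Morse(Q_1,Q_2)\longleftarrow \Fuk(Q_1,Q_2). \]
\end{thm}

\begin{rem} \label{rem:spin}
Since the cochains on $B$ are untwisted, it is understood that the relative spin structures agree along $B$. This is automatic if $H^1(B;\bZ/2)=0$, and a circle with its two spin structures shows that it is needed. Without it, our argument identifies $\Fuk$ with the version of $\Simp$ twisted by a rank one local system on $B$.
\end{rem}

The proof in \cite{A} constructs each arrow by counting new objects: ``shrubs'' for the first, and for the second ``mushrooms'', which couple gradient trees to discs with boundary on the leaves of a Lagrangian foliation. Each requires its own compactness, transversality, gluing and orientation theory. We instead compute the Morse and Fukaya categories separately, by the same three steps.
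\begin{enumerate}
\item Deform $Q_2$ until it meets $Q_1$ in a tubular neighbourhood $N$ of $B$, and cover $Q_1\cup Q_2$ by small convex balls.
\item Arrange that an operation whose output lies in a ball has all its inputs in that ball. Discarding the other generators then defines a quotient category for each intersection of balls, and the original category is the \v{C}ech complex of these quotients.
\item Check that the cohomology of each quotient lies in Morse index zero, so that it carries no higher products. One finds the $2\times2$ matrices inside $N$, the triangular ones along $\partial N$, and diagonal ones elsewhere. Cochains with these coefficients form $\Simp$.
\end{enumerate}
The first step is what makes the third possible: before the deformation, the local morphisms from $Q_2$ to $Q_1$ have index equal to the codimension of $B$. The only holomorphic curve that we count explicitly is a constant triangle.

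The ingredients have precedents. Writing $Q_2$ as a graph over $Q_1$ near $B$ is an idea of \cite{A}. Thickening an intersection was used by Auyeung \cite{Au}, following McLean, to extend Po\'zniak's computation \cite{P} of local Floer homology. Restricting to a piece by discarding generators appears in Lee's work on surfaces \cite{L}, which is the closest antecedent of the second step. Our proof of that step combines the holomorphic coordinate at the boundary of a Liouville sector \cite{GPS1} with the positivity argument behind the Alexander filtration \cite{OS}. \v{C}ech models for Fukaya categories occur in \cite{FSS}, and Abouzaid, Groman and Varolgunes \cite{AGV} have proved a general descent theorem, which we do not use. Determining a Fukaya category from Floer groups concentrated in degree zero is the strategy of \cite{GPS2}. Recovering it from a directed subcategory is an idea of Abouzaid and Seidel, developed in \cite{GPS1}. Karabas and Lee \cite{KL} have computed the wrapped categories of transverse plumbings by sectorial descent, but we know of no other proof of Theorem \ref{thm:main} in its full generality.

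From \cite{A} we take only the definitions of the categories in the statement. From Floer theory we use the construction and isotopy invariance of the Fukaya category, and the additive isomorphism $HF^*(Q,Q)\cong H^*(Q)$ \cite[Sections 8--12]{S}. We also use the following algebraic fact throughout.

\begin{thm}[{\cite[Theorem 8.8]{Ly}}] \label{thm:invert}
Consider an $A_\infty$ functor between cohomologically unital categories whose morphism groups are free abelian. If it is an equivalence on cohomology, it has a quasi-inverse, which may be chosen to send each object to any of its preimages up to isomorphism.
\end{thm}

The hypothesis in \cite{Ly} is that the functor gives homotopy equivalences of morphism complexes, which holds for quasi-isomorphisms of complexes of free abelian groups.

\section{The three categories} \label{sec:three}

\subsection{A common neighbourhood of the intersection} \label{sec:chart}
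We give cotangent bundles the form $dp\wedge dq$. With the conventions of \cite{S}, a transverse intersection of compatibly graded graphs of $df$ and $dg$, viewed as a morphism from the first to the second, has degree the Morse index of $g-f$.

At a point of $B$, consider the Lagrangian complements to $TQ_1$ for which $TQ_2$ is the graph of a non-negative quadratic form with kernel $TB$. They form a non-empty open convex set: in linear coordinates in which $TQ_2$ is the conormal space of $TB$, the complement $\{q=Sp\}$ qualifies exactly when the normal block of $S$ is negative definite. Choose a Weinstein chart for $Q_1$ whose fibres are tangent to such complements along $B$. Near $B$, the Lagrangian $Q_2$ is then the graph of $d\varphi_0$, where $\varphi_0\geq0$ is defined on a neighbourhood $V\subset Q_1$ of $B$, vanishes on $B$, and is Morse--Bott with critical set $B$.

Projection along the fibres lets us regard $V$ as a subset of $Q_2$ as well. For a small $\epsilon_0>0$, set
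\[ r=\varphi_0-\epsilon_0,\qquad N=\{r\leq0\},\qquad X=Q_1\cup_N Q_2 . \]
Thus $N$ is a closed tubular neighbourhood of $B$ in both manifolds. We write $Q_{ii}=Q_i$ and $Q_{12}=Q_{21}=N$. The convention of Remark \ref{rem:spin} means that, on each component of $N$, the two brane structures agree up to a shift. We record the shifts by a locally constant function $m\colon N\to\bZ$, normalised so that morphisms from $Q_i$ to $Q_j$ satisfy
\begin{equation} \label{eq:degree}
\text{degree}=\text{Morse index}+(j-i)m .
\end{equation}

\subsection{The simplicial category}
Let $K$ be a finite ordered simplicial complex. A \emph{system} on $K$ assigns to each simplex $\sigma$ an $A_\infty$ category $\cA(\sigma)$, with a fixed set of objects, and to each inclusion $\rho\subset\sigma$ a strict restriction functor $\cA(\rho)\to\cA(\sigma)$, compatibly with composition. Since $C^*(\sigma)$ is a differential graded algebra, $C^*(\sigma)\otimes\cA(\sigma)$ is an $A_\infty$ category. Let
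\[ C^*(K;\cA)\subset\prod_\sigma C^*(\sigma)\otimes\cA(\sigma) \]
be the subcategory of families whose components at $\rho\subset\sigma$ have the same image in $C^*(\rho)\otimes\cA(\sigma)$. Its morphism complexes are the usual simplicial cochains $\bigoplus_\sigma\cA(\sigma)[-\dim\sigma]$ with coefficients in $\cA$.

A \emph{marking} of $K$ consists of subcomplexes $K_1$, $K_2$ and $K_\partial\subset K_N\subset K_1\cap K_2$, and a locally constant function $m\colon K_N\to\bZ$. We call the simplices in $K_N\setminus K_\partial$ \emph{interior}, and require that a simplex with an interior face be interior. Put
\[ K_{ii}=K_i,\qquad K_{12}=K_N,\qquad K_{21}=K_N\setminus K_\partial . \]

\begin{defin}
The system $\cE$ has objects $1$ and $2$. The group $\cE(\sigma)(i,j)$ is freely generated by an element $e_{ij}$ of degree $(j-i)m$ if $\sigma\in K_{ij}$, and vanishes otherwise. The only operation is the product $e_{jh}e_{ij}=e_{ih}$. Restriction sends $e_{ij}$ to $e_{ij}$ whenever the target group is non-zero.
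\end{defin}

A triangulation $T$ of $X$ in which $Q_1$, $Q_2$, $N$ and $\partial N$ are subcomplexes is marked in the evident way, and we set
\[ \Simp(Q_1,Q_2)=C^*(T;\cE). \]
This is the differential graded category of \cite{A}. Its morphism complexes are $C^*(Q_i)$, $C^*(N)$ and $C^*(N,\partial N)$, the last two shifted componentwise, and its compositions are cup products combined with restriction or extension by zero. The triangulation need not be smooth, so that when $B$ is a point $N$ may be a single simplex.

\subsection{The Morse category}
Choose Morse--Smale functions $f_{ij}$ on $Q_{ij}$, with $\nabla f_{12}$ pointing outwards and $\nabla f_{21}$ inwards along $\partial N$. (These are the negatives of the functions in \cite[Section 2.2]{A}.) The morphisms from $Q_i$ to $Q_j$ in $\Morse(Q_1,Q_2)$ are generated by the critical points of $f_{ij}$, graded by \eqref{eq:degree}. The operations count rigid maps of metric ribbon trees to $X$. An edge $e$ labelled $(i,j)$ maps to $Q_{ij}$ and, when run towards the output, follows a vector field $\nabla f_{ij}+Z_e$ with the same boundary behaviour as $\nabla f_{ij}$. The perturbations $Z_e$ are compactly supported along $e$, and are chosen generically and consistently by induction on the number of inputs.

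The result is independent of these choices, by the usual argument \cite[Section (10a)]{S}. Given two sets of data, extend them to data for a category with four objects $Q_i$, $Q_i'$. The sum of the minima in $\hom(Q_i,Q_i')$ is a cocycle which, as an input, imposes no constraint. Multiplication by it is therefore a Morse continuation map, so it is an isomorphism, and Theorem \ref{thm:invert} applies.

\subsection{The Fukaya category}
We write $\Fuk(Q_1,Q_2)$ for the full subcategory on $Q_1$ and $Q_2$ of the category $\Fuk(W)$ of \cite{S}. Up to equivalence, $\Fuk(W)$ may be defined using any regular consistent perturbation data, and branes related by an exact isotopy are isomorphic in it.

A polygon contributing to $\mu^d$ has sides on branes $L_0,\dots,L_d$, in counterclockwise order. The side on $L_j$ runs from the corner $x_j$ to the corner $x_{j+1}$, where $x_{d+1}=x_0$ is the output and $x_1,\dots,x_d$ are the inputs.

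\section{A convenient cover of the skeleton}

\subsection{Thickening the intersection}
By Stokes's theorem, the hypothesis of Theorem \ref{thm:main} says that
\begin{equation} \label{eq:hyp}
\textstyle\int_\gamma\theta=0\quad\text{for every loop $\gamma$ in $Q_1\cup Q_2$ which is contractible in $W$.}
\end{equation}
Let $\varphi=h(r)$, where $h$ vanishes on $(-\infty,0]$, has positive derivative on $(0,\infty)$, and satisfies $h'\leq 1$ with equality on $[\epsilon_0,\infty)$. Then $\varphi-\varphi_0$ extends by a constant to all of $Q_2$, so interpolating between the graphs of $d\varphi_0$ and $d\varphi$ is an exact isotopy of $Q_2$. We replace $Q_2$ by the result. From now on,
\[ Q_1\cap Q_2=N,\qquad Q_1\cup Q_2=X, \]
and the two branes coincide along $N$ up to shift.

Condition \eqref{eq:hyp} persists. Indeed, every loop in $X$ is homotopic to one which changes sheets only at points of $B$. The isotopy fixes $B$, and its generating function $\varphi-\varphi_0$ vanishes there, so it preserves the integral of $\theta$ along arcs with ends on $B$.

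\subsection{The cover and its nerve}
Choose metrics on $Q_1$ and $Q_2$ which agree on $V$, after shrinking $V$, and have the product form $dr^2+g_{\partial N}$ on a collar of $\partial N$. Cover $N$ by finitely many small geodesic balls in $V$, which we regard as lying in both sheets. Among these we include balls with closure in $\inte N$ which cover $B$. Cover the rest of each $Q_i$ by small balls in $Q_i$ whose closures miss $N$. We obtain an open cover $\{U_a\}_{a\geq1}$ of $X$, and write $U_\sigma=\bigcap_{a\in\sigma}U_a$.

We take the radii much smaller than the convexity radius and the width of the collar. Since $r$ is affine along geodesics in the collar, the intersection of $U_\sigma$ with each of $Q_1$, $Q_2$, $N$ and $\partial N$ is convex or empty. The nerves of the four induced covers define a marking of the nerve $K$, in which $\sigma$ is interior exactly when $U_\sigma\subset\inte N$.

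\begin{lem} \label{lem:nerve}
$\Simp(Q_1,Q_2)$ is equivalent to $C^*(K;\cE)$.
\end{lem}
\begin{proof}
Let $T'$ be an iterated barycentric subdivision of $T$ in which the closed star of each vertex $v$ lies in some $U_{a(v)}$, and let $T''$ be its barycentric subdivision. There are order-preserving simplicial maps $T\leftarrow T''\to K$. The first is the iterated last vertex map, and the second sends the barycentre of $\sigma$ to $\max_{v\in\sigma}a(v)$. Both preserve the four subcomplexes, and under both a simplex with interior image is interior. Pullback of cochains therefore defines differential graded functors. Both maps restrict to homotopy equivalences on the four subcomplexes, the second by the nerve theorem \cite[Section 4.G]{H}. Hence the functors are quasi-isomorphisms.
\end{proof}

On each sheet write $U_a=\{q_a<0\}$, where $q_a$ vanishes transversely along the boundary sphere $S_a$; for a ball lying in both sheets, use the same function near it. Put $q_0=r$ and $S_0=\partial N$. For generic radii, the hypersurfaces $S_a$, $a\geq0$, have normal crossings. We choose vector fields $\nu_a$ near $S_a$, which agree on the two sheets near $N$, such that
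\begin{equation} \label{eq:collars}
\nu_aq_b=\delta_{ab}\quad\text{and}\quad[\nu_a,\nu_b]=0\quad\text{near }S_a\cap S_b .
\end{equation}
These are constructed one at a time. Locally there are charts in which the relevant $q_b$ are coordinates and the fields already chosen are coordinate fields, and $\partial/\partial q_a$ is a local solution. Patch the local solutions by a partition of unity which is $\nu_b$-invariant near $S_b$ for $b<a$; products of bump functions of single coordinates provide one.

A \emph{step} is a non-decreasing function $\chi$ with $\chi'(0)=1$, whose derivative is supported in a sufficiently small interval. By \eqref{eq:collars}, the function
\[ F=\sum_{a\geq1}\chi(q_a) \]
satisfies $\nu_aF=1$ on $S_a$ for $a\geq1$, and $\nu_0F=0$ on $\partial N$.

\subsection{Local categories}
Let $\cA$ be an $A_\infty$ category, not necessarily unital, whose morphism groups are free on finite sets of generators. Suppose that each generator $x$ is assigned a simplex $\tau(x)$ of $K$ and a non-negative integer, its \emph{index}. We say that $x$ lies over $U_\sigma$ if $\sigma\subset\tau(x)$.

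\begin{defin}
The category $\cA$ is {\bf local} if the following conditions hold.
\begin{enumerate}
\item[(L1)] If the output of an operation lies over $U_a$, so do all its inputs. Hence the generators over $U_\sigma$ span a quotient category $\cA(\sigma)$.
\item[(L2)] On each $\cA(\sigma)$, the operation $\mu^d$ raises the total index by $2-d$, and the cohomology $\cH(\sigma)$ is concentrated in index $0$.
\end{enumerate}
\end{defin}

In our applications, $\tau(x)$ lists the balls containing $x$, and the index is the Morse index. The first half of (L2) then follows from \eqref{eq:degree}, because only one value of $m$ occurs over a given ball.

\begin{lem} \label{lem:cech}
If $\cA$ is local, there are strict quasi-isomorphisms
\[ \cA\longrightarrow C^*(K;\cA)\longleftarrow C^*(K;\cH). \]
\end{lem}
\begin{proof}
The first functor is $x\mapsto1\otimes x$. Filter both sides by the degree in $\cA$. The associated graded map is the sum, over all generators $x$, of the maps $\bZ\to C^*(\tau(x))$, and these are quasi-isomorphisms because $\tau(x)$ is a simplex.

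As there is nothing in negative index, $\cH(\sigma)$ is the group of index $0$ cocycles of $\cA(\sigma)$, and $\mu^d$ vanishes on it for $d\geq3$. So $\cH(\sigma)\subset\cA(\sigma)$ is a quasi-isomorphic subcategory, preserved by restriction. This gives the second functor.
\end{proof}

\begin{lem} \label{lem:recognise}
Let $\cH$ be a system on $K$ of graded associative categories, not assumed unital, with objects $1$ and $2$. Then $\cH\cong\cE$ provided that
\begin{enumerate}
\item[(a)] $\cH(\sigma)(i,j)$ is $\bZ$ in degree $(j-i)m$ if $\sigma\in K_{ij}$, and is zero otherwise;
\item[(b)] restriction maps between non-zero groups are isomorphisms;
\item[(c)] the product of generators of two non-zero groups is a generator;
\item[(d)] the local system $\cH(1,2)$ on $K_N$ is trivial.
\end{enumerate}
\end{lem}
\begin{proof}
By (c), a non-zero group $\cH(\sigma)(i,i)$ has a unique idempotent generator $e_{ii}$. It acts invertibly and idempotently, hence as the identity. Let $e_{12}$ be a generating section over $K_N$. On interior simplices it is invertible by (c), and we let $e_{21}$ be its inverse. By (b), these elements are preserved by restriction.
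\end{proof}

\section{From Morse to \v{C}ech cochains}

\begin{prop} \label{prop:morse}
$\Morse(Q_1,Q_2)$ is equivalent to $C^*(K;\cE)$.
\end{prop}
\begin{proof}
Use metrics for which $\nabla q_a=\nu_a$ along $S_a$ for all $a\geq0$. They exist because the condition is affine and, by \eqref{eq:collars}, locally solvable. Let $f_{ij}$ be a small Morse--Smale perturbation of $F+(j-i)\chi(r)$. Its gradient behaves as required along $\partial N$, and points out of $U_a$ along $S_a$ for all $a\geq 1$. Require the same of every field $\nabla f_{ij}+Z_e$. This is an open convex condition satisfied by $Z_e=0$, so it can be maintained during the inductive choice of generic perturbations.

An edge run backwards cannot leave $U_a$. Hence a tree with output in $U_a$ lies in $U_a$, which proves (L1). The quotient complex over $U_\sigma$ is the Morse complex of $f_{ij}$ on the manifold with corners $\overline U_\sigma\cap Q_{ij}$. The gradient points outwards along every face, except for the face in $\partial N$ when $(i,j)=(2,1)$. The cohomology is therefore
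\[ H^*(U_\sigma\cap Q_i),\qquad H^*(U_\sigma\cap N),\qquad H^*(U_\sigma\cap N,U_\sigma\cap\partial N) \]
for the pairs $(i,i)$, $(1,2)$ and $(2,1)$ respectively. All these spaces are convex or empty, which gives (L2) and condition (a) of Lemma \ref{lem:recognise}. Each non-zero group is generated by the sum of the minima in $U_\sigma$, which gives (b) and (d).

For (c), start at a minimum in $U_\sigma$ and run the three edges of a trivalent tree backwards. This determines a unique tree, which stays in $U_\sigma$ and generically has minima as its inputs. So the coefficient of the given minimum in the product is $\pm1$. Lemmas \ref{lem:cech} and \ref{lem:recognise} now apply.
\end{proof}

\section{From Floer to \v{C}ech cochains} \label{sec:floer}

We repeat this argument for holomorphic polygons. From now on $a\geq1$.

\subsection{Walls}
Translating the chart of Section \ref{sec:chart} by $d\varphi$ gives a Weinstein chart for $Q_2$ near $N$, which we extend to all of $Q_2$. Let $\pi_i\colon M_i\to Q_i$ be thin open disc bundles in the two charts, and put $M=M_1\cup M_2\subset W$. We take them so thin that $M_1\cap M_2$ lies over a neighbourhood of $N$ with the following properties: the two charts differ there by $d\varphi$, so that $\pi_1=\pi_2$; the balls and the fields $\nu_a$ of the two sheets agree there; $\nu_a\varphi=0$ there near $S_a$; and it meets $U_\sigma$ only if $\sigma\in K_N$. The last two properties can be arranged by \eqref{eq:collars} and by normal crossings.

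The \emph{wall} $Y_a\subset M$ is the hypersurface lying over $S_a$. Near it we have the function $q_a$ and the conjugate momentum $p_a=\langle p,\nu_a\rangle$, which is the same in both charts because $\nu_a\varphi=0$. The wall is foliated by the \emph{leaves}
\[ Y_{a,t}=\{q_a=0,\ p_a=t\}. \]

Consider compatible almost complex structures on $W$ such that
\begin{equation} \label{eq:J}
d(p_a+\sqrt{-1}\,q_a)\text{ is complex linear at every point of }Y_a,\text{ for all }a.
\end{equation}
Fix one such structure $J_0$, standard near $\partial W$, and a neighbourhood $M'$ of $X$ with compact closure in $M$. A structure is \emph{admissible} if it satisfies \eqref{eq:J} and equals $J_0$ outside $M'$. In what follows, a \emph{polygon} is a solution of the Cauchy--Riemann equation for a domain-dependent admissible structure, with no Hamiltonian term.

A \emph{graph of colour $i$} is the brane in $M'\cap M_i$ obtained from $Q_i$ as the graph of the differential of a function. Graphs are in \emph{general position} if they are pairwise transverse, have no triple points, and do not meet each other on the walls. The next two lemmas are routine, and are proved in Section \ref{sec:analysis}.

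\begin{lem} \label{lem:small}
There are constants $\delta_0\geq\delta_1\geq\cdots>0$ with the following property. If the graphs $L_0,\dots,L_d$ are defined by functions with $\|f_j\|_{C^1}<\delta_j$, then every polygon in $W$ with sides on them lies in $M$. The same holds for moving boundary conditions, if the path of functions along the $j$th side has $C^1$ norm and $C^1$ length less than $\delta_j$.
\end{lem}

All sequences of graphs below are taken this small.

\begin{lem} \label{lem:regular}
Admissible structures exist, and families of them can be patched by partitions of unity. For graphs in general position, generic consistent choices of admissible structures make the moduli spaces of polygons regular.
\end{lem}

We call $(L_0,\dots,L_d)$ \emph{increasing at $a$} if there are constants $t_1<\dots<t_d$ such that, on $L_j\cap Y_a$, we have $p_a<t_k$ for $j<k$ and $p_a>t_k$ for $j\geq k$. This is the analogue of the condition that gradients point out of $U_a$.

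\begin{lem} \label{lem:wall}
Let $u$ be a polygon with sides on a sequence which is increasing at $a$, and suppose that its output lies over $U_a$.
\begin{enumerate}
\item All inputs lie over $U_a$. This remains true for moving boundary conditions, if the same constants $t_k$ work throughout the motion.
\item If $p_a$ is constant on each $L_j\cap Y_a$, then all of $u$ lies over $\overline U_a$.
\end{enumerate}
\end{lem}
\begin{proof}
Near an interior point mapping to $Y_{a,t}$, the function $w=(p_a-t+\sqrt{-1}\,q_a)\circ u$ satisfies $|\bar\partial w|\leq C|w|$ by \eqref{eq:J}. By the similarity principle \cite[Theorem 2.2]{FHS}, it is locally a holomorphic function times a continuous nowhere vanishing one. Since the corners are not on $Y_a$, the polygon is not contained in a leaf. So its interior intersections with each leaf are isolated and positive.

Let $s\colon M\to[0,1]$ be a function of $q_a$ which rises from $0$ to $1$ in a thin neighbourhood of $Y_a$, and let $b$ be a function of $p_a$ which does the same near $p_a=t$. Then $d(b\,ds)=db\wedge ds$ is a Thom form for $Y_{a,t}$. Provided the boundary of $u$ misses this leaf,
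\begin{equation} \label{eq:intersection}
u\cdot Y_{a,t}=\int_{\partial u}b\,ds .
\end{equation}
Take $t=t_k$. On the support of $ds$, the function $b$ vanishes along the sides $j<k$ and equals $1$ along the others. Hence
\[ 0\leq u\cdot Y_{a,t_k}=\sum_{j\geq k}\bigl(s(x_{j+1})-s(x_j)\bigr)=s(x_0)-s(x_k). \]
Since $s(x_0)=0$, we get $s(x_k)=0$, which proves (1).

In case (2), formula \eqref{eq:intersection} applies for all but finitely many $t$, and gives zero because $s$ vanishes at every corner. Thus $u$ meets only finitely many leaves, and $u^{-1}(Y_a)$ is discrete in the open disc. Its complement is connected, and so maps to one side of $Y_a$.
\end{proof}

\subsection{The local computation}
For graphs in general position which are increasing at every $a$, Lemma \ref{lem:wall} defines quotient Floer complexes over each $U_\sigma$, with restriction maps and products.

\begin{lem} \label{lem:local}
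The cohomology groups of these quotients satisfy conditions \textup{(a)}, \textup{(b)} and \textup{(c)} of Lemma \ref{lem:recognise}, where $i$ and $j$ are the colours of the graphs.
\end{lem}
\begin{proof}
Fix a simplex $\tau$, and consider the groups over $U_\sigma$ for $\sigma\subset\tau$. They are defined for any pair or triple of graphs which is increasing at all $a\in\tau$. We first note that, together with their restrictions and products, they depend only on the colours. Being increasing at $a$ is an open convex condition on the defining functions. We may therefore join two choices by a piecewise linear path with generic vertices, whose segments are so short that fixed constants $t_k$ work on each. Along a segment, the usual continuation maps count strips with moving boundary conditions. The homotopies showing that these maps are invertible and multiplicative count strips and triangles of the same kind. By Lemma \ref{lem:wall}(1), all of them descend to the quotients.

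It remains to compute one example. Choose $x\in U_\tau$ lying on none of the spheres, and put
\[ G=\operatorname{dist}(x,\cdot)^2+C\sum_{a\in\tau}\chi(q_a), \]
where the first term is extended smoothly beyond a convex ball containing the $\overline U_a$, $a\in\tau$. Let $R$ be the radial vector field centred at $x$. By convexity, $Rq_a>0$ on $S_a$. So for a narrow enough step $\chi$, the second term of $G$ is constant near $x$, and
\[ RG>0\quad\text{on }\overline U_\sigma\setminus\{x\}. \]
On $S_a$ we have $\nu_aG=C+O(1)$. Fix $C$ large and then $\epsilon$ small. The graphs of the functions $0$, $\epsilon G$, $2\epsilon G$, with any colours, are then increasing at all $a\in\tau$. For two of them, of colours $i$ and $j$, the generators over $U_\sigma$ are critical points of
\[ \epsilon'G+(j-i)\varphi,\qquad\epsilon'\in\{\epsilon,2\epsilon\}. \]
A small perturbation away from $x$ achieves general position there, and does not affect what follows.

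\emph{The non-zero groups.} Suppose that $\sigma\subset\tau$ both lie in $K_{ij}$. Choose $x\in Q_i$ if only one colour is involved, and $x\in\inte N$ otherwise. If $(i,j)=(1,2)$, then $R\varphi\geq0$ on $U_\sigma$, since $r$ is affine along geodesics in the collar and $r(x)<0$. If $(i,j)=(2,1)$, then $\sigma$ is interior and $\varphi$ vanishes on $U_\sigma$. In every case $x$ is the only generator over $U_\sigma$, and it has index $0$. This proves (b), and (a) for simplices in $K_{ij}$.

\emph{The vanishing groups.} If $\tau\notin K_{ij}$, there are no generators over $U_\tau$, unless $(i,j)=(2,1)$ and $\tau\in K_\partial$. In that case choose $x$ with $r(x)>0$. Where $r\leq r(x)$ we have $R\varphi\leq0$, so $R(\epsilon G-\varphi)>0$ away from $x$. Where $r\geq r(x)$, the norm of $d\varphi$ is bounded below and exceeds that of $\epsilon\,dG$. So there are again no generators, which completes (a).

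\emph{Products.} If both factors are non-zero, then $x$ is the only generator for each of the three pairs. By exactness, a triangle with all corners at $x$ has zero area and is constant. Take the almost complex structures to be standard at $x$, in the chart given by normal coordinates. The Hessian of $G$ at $x$ is scalar, so the linearised operator is a sum of identical Cauchy--Riemann operators on line bundles over the disc. The total index is zero, so each summand has index zero and is therefore invertible \cite[Lemma 11.5]{S}. The constant triangle is thus regular and contributes $\pm1$, which proves (c).
\end{proof}

For two graphs $L$, $L'$ of the same colour $i$, we obtain a rank one local system on $K_i$. By Lemma \ref{lem:cech}, its group of sections is
\[ HF^0(L,L')\cong H^0(Q_i)\cong H^0(K_i). \]
Comparing ranks shows that \emph{this local system is trivial}.

\subsection{Construction of the equivalence}
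Choose graphs $L_1,L_2,L_3,\dots$ in general position, with colours alternating $1,2,1,\dots$, defined by functions
\[ f_k=-w_kF+(\text{a perturbation supported away from the spheres}). \]
Here $w_1>w_2>\cdots>0$, and $\|f_k\|_{C^1}\ll\delta_k$. Since $p_a=-w_k$ on $L_k\cap Y_a$, every finite subsequence is increasing at every $a$, and satisfies the bounds of Lemma \ref{lem:small}.

In the construction of $\Fuk(W)$, use for these subsequences regular admissible data with no Hamiltonian terms, and extend the choice arbitrarily to all other sequences of branes. Let $\cO\subset\Fuk(W)$ be the non-unital subcategory with
\[ \cO(k,l)=CF^*(L_k,L_l)\ \text{ for }k<l,\qquad\cO(k,l)=0\ \text{ for }k\geq l . \]
By Lemmas \ref{lem:wall} and \ref{lem:local}, $\cO$ is local. Write $\cH_\cO$ for its system of local cohomology categories.

Fix an isomorphism in $H^0\Fuk(W)$ between each $L_k$ and the brane $Q_i$ of its colour. For $k<l$ of equal colour we obtain isomorphisms $c_{kl}\in HF^0(L_k,L_l)$, satisfying $c_{ln}c_{kl}=c_{kn}$.

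\begin{lem} \label{lem:identify}
There is a functor of systems $\cH_\cO\to\cE$ which sends each object to its colour, is bijective on morphisms from $k$ to $l$ for $k<l$, and sends the $c_{kl}$ to identities.
\end{lem}
\begin{proof}
The class $c_{kl}$ is a section of a trivial rank one local system on $K_i$. Multiplication by it is a bijection $HF^0(L_l,L_n)\to HF^0(L_k,L_n)$ for $n>l$ of the same colour, so it is a generator over every simplex of $K_i$. By (c), left and right multiplication by these classes identify all the systems $\cH_\cO(k,l)$ of given colours $(i,j)$ with a single system $\cH(i,j)$. Associativity and the relation $c_{ln}c_{kl}=c_{kn}$ show that the identifications are consistent, and that the products descend to an associative product on $\cH$ for which the $c_{kl}$ are units. It remains to check condition (d) of Lemma \ref{lem:recognise}.

Let $K^\circ\subset K_N$ be the subcomplex spanned by the balls with closure in $\inte N$. Choose a graph $L'$ of colour $1$, transverse to $L_1$, which coincides with $L_2$ near these closed balls and has $p_a=-w_2$ on every wall. We may assume that the Floer datum of $(L_1,L_2)$ is also regular for $(L_1,L')$. For $\sigma\in K^\circ$, Lemma \ref{lem:wall}(2) confines the strips defining either quotient complex to the region over $\overline U_\sigma$, where $L_2$ and $L'$ are the same brane up to shift. Hence the local systems of $(L_1,L_2)$ and $(L_1,L')$ agree on $K^\circ$, and the latter is trivial. These balls cover $B$, so the homotopy equivalence $B\to K_N$ factors through $K^\circ$ up to homotopy. This proves (d).
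\end{proof}

The last ingredient is algebraic, and is proved in Appendix \ref{app}.

\begin{lem} \label{lem:directed}
Let $\cO$ be an $A_\infty$ category with objects $1,2,3,\dots$ and $\cO(k,l)=0$ for $k\geq l$. Let $\cF\colon\cO\to\cA$ and $\cG\colon\cO\to\cC$ be functors to cohomologically unital categories, all morphism groups being free of finite rank. Suppose that both are quasi-isomorphisms on $\cO(k,l)$ for $k<l$, and that there are classes $c_k\in H^0\cO(k,k+2)$ which both send to isomorphisms. Then the full subcategories on $\{\cF1,\cF2\}$ and $\{\cG1,\cG2\}$ are equivalent, by a functor taking $\cF i$ to $\cG i$.
\end{lem}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:one}]
Lemmas \ref{lem:cech} and \ref{lem:identify} give strict functors
\[ \cO\longrightarrow C^*(K;\cO)\longleftarrow C^*(K;\cH_\cO)\longrightarrow C^*(K;\cE). \]
Adjoin units to the first three categories, extend the last arrow unitally, and invert the middle arrow by Theorem \ref{thm:invert}. The result restricts to a functor $\cG\colon\cO\to C^*(K;\cE)$, which is a quasi-isomorphism on $\cO(k,l)$ for $k<l$ and sends $c_{k,k+2}$ to an isomorphism. The inclusion $\cO\subset\Fuk(W)$ has the same properties. Since $L_i\cong Q_i$ for $i=1,2$, Lemma \ref{lem:directed} shows that $\Fuk(Q_1,Q_2)$ is equivalent to $C^*(K;\cE)$. So are $\Simp(Q_1,Q_2)$ and $\Morse(Q_1,Q_2)$, by Lemma \ref{lem:nerve} and Proposition \ref{prop:morse}. Theorem \ref{thm:invert} provides functors in the stated directions.

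For Theorem \ref{thm:one}, take $Q_1=Q_2=Q$, so that \eqref{eq:hyp} follows from exactness, and precompose with the restriction of singular cochains to simplicial ones.
\end{proof}

\section{Compactness and transversality} \label{sec:analysis}

\begin{proof}[Proof of Lemma \ref{lem:small}]
A polygon with boundary in $M'$ which leaves $M$ passes through the centre of a ball of fixed radius in $M\setminus\overline{M'}$. In that ball it is $J_0$-holomorphic and has no boundary. By monotonicity \cite[Proposition 4.3.1]{Si}, its area is at least a constant $\hbar>0$ which does not depend on $d$. It therefore suffices to bound the area by $\hbar$.

Write $\theta|_{Q_i}=dh_i$. The difference $h_1-h_2$ is locally constant on $N$. On the graph of $df$ of colour $i$, the form $\theta$ has a primitive within $O(\|f\|_{C^1})$ of $h_i\circ\pi_i$. By Stokes's theorem, the area of a polygon is the sum of the jumps of these primitives at its corners. As the functions tend to zero, corners at which the colour changes approach $N$. So there is a function $\eta$, with $\eta(\delta)\to0$ as $\delta\to0$, such that the jump at a corner between graphs of norm less than $\delta$ is within $\eta(\delta)$ of a model value. This value is $0$ if the colours agree, and otherwise is $\pm(h_1-h_2)$ evaluated on the nearby component of $N$.

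Project each side to its sheet $Q_i$, and join the resulting arcs through $N$ by short paths. This gives a loop in $X$ homotopic to the boundary of the polygon, and hence contractible in $W$. The integral of $\theta$ over it is the sum of the model values, which therefore vanishes by \eqref{eq:hyp}. The area is thus at most $\eta(\delta_0)+\sum_j\eta(\delta_j)$. A moving boundary condition on the $j$th side adds a term $O(\delta_j)$. If the $\delta_j$ are small and decrease fast enough, the total is less than $\hbar$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:regular}]
By \eqref{eq:collars}, near any point the pairs $(p_a,q_a)$ of the walls through it are part of a Darboux coordinate system. The fields $\partial_{p_a}$ and $\partial_{q_a}$ are globally defined near $Y_a$, being Hamiltonian up to sign. Consider metrics on $W$ for which, along each $Y_a$, they are dual to $dp_a$ and $dq_a$. This condition is affine and locally solvable, so such metrics exist and can be patched. For such a metric, the endomorphism representing $\omega$ is the standard complex structure on the span of $\partial_{p_a}$ and $\partial_{q_a}$, and preserves its orthogonal complement. Polar decomposition therefore retracts these metrics onto the compatible structures satisfying \eqref{eq:J}. This proves the first statement, and allows the usual inductive construction of consistent families.

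Admissible structures are unconstrained on the open set $\Omega=M'\setminus\bigcup Y_a$. The standard transversality argument (\cite{FHS}, \cite[Section (9k)]{S}) applies as soon as every non-constant polygon has an immersed point mapping to $\Omega$ in the thick part of its domain. For strips this must be a regular point in the sense of \cite{FHS}, and such points are dense.

Points near the boundary of the domain map to $M'$, so it suffices to show that $u^{-1}(Y_a)$ has empty interior. If $q_a\circ u$ vanished on a connected open set, then \eqref{eq:J} would force $p_a\circ u$ to be constant there. By the similarity principle, as in Lemma \ref{lem:wall}, the whole polygon would lie in a leaf, although its corners are not on $Y_a$. The same reasoning applies to moving boundary conditions. Finally, constant strips at transverse intersections are regular, and there are no other constant polygons because there are no triple points.
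\end{proof}

\appendix

\section{Recovering a category from a directed one} \label{app}

\begin{proof}[Proof of Lemma \ref{lem:directed}]
Let $\cO^+$ be obtained from $\cO$ by adjoining strict units. We work in the differential graded category of right $A_\infty$ modules over $\cO$, which are the same as strictly unital modules over $\cO^+$. Two standard facts hold over any ring. First, for $P_l=\cO^+(-,l)$, evaluation at the unit is a quasi-isomorphism $\hom(P_l,E)\to E(l)$ for every module $E$; this is the Yoneda lemma. Second, a module map which is a homotopy equivalence at each object is invertible in the cohomology category, as one sees by applying the length filtration to morphisms to and from its cone.

Cocycles representing the $c_k$ give maps $P_k\to P_{k+2}$. For $i=1,2$, let $T_i$ be the mapping telescope of
\[ P_i\to P_{i+2}\to P_{i+4}\to\cdots . \]
It does not depend on $\cF$ or $\cG$.

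Consider the restricted Yoneda functor $R_\cF(Z)=\cA(\cF-,Z)$ from $\cA$ to modules. The groups $H^*\hom(P_{i+2n},R_\cF Z)=H^*\cA(\cF(i+2n),Z)$ form a tower of isomorphisms. By the Milnor exact sequence, restriction to $P_i$ is therefore an isomorphism
\begin{equation} \label{eq:telescope}
H^*\hom(T_i,R_\cF Z)\cong H^*\cA(\cF i,Z).
\end{equation}
Let $\alpha_i\colon T_i\to R_\cF(\cF i)$ correspond to the identity of $\cF i$. At an object $k$, it induces the direct limit of the maps
\[ H^*\cO^+(k,i+2n)\to H^*\cA(\cF k,\cF(i+2n))\cong H^*\cA(\cF k,\cF i), \]
which are isomorphisms once $i+2n>k$. Both modules take values in complexes of free abelian groups, so $\alpha_i$ is invertible. Applying $R_\cF$, precomposing with $\alpha_i$, and then applying \eqref{eq:telescope} gives the identity of $H^*\cA(\cF i,Z)$. Hence $R_\cF$ is cohomologically full and faithful on $\{\cF1,\cF2\}$.

The same holds for $\cG$, and $R_\cF(\cF i)\cong T_i\cong R_\cG(\cG i)$. Both subcategories therefore map by quasi-equivalences to the full subcategory $\cD$ on the four modules $R_\cF(\cF i)$ and $R_\cG(\cG i)$.

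To apply Theorem \ref{thm:invert} we need free morphism groups. Start with the images of the two functors, the identities, and cocycles generating the cohomology of $\cD$, which is finitely generated. Close this set under the differential and composition, adjoin a primitive for each element which is exact in $\cD$, and repeat. The union is a countable quasi-isomorphic subcategory $\cD'\subset\cD$ through which both functors factor. In each degree the morphism groups of $\cD$ are countable products of copies of $\bZ$, and every countable subgroup of such a product is free \cite{Sp}. So Theorem \ref{thm:invert} applies to $\cD'$ and gives the required functor.
\end{proof}

\end{document}
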